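\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Ds}{D^{\mathrm s}}
\newcommand{\De}{D^{\mathrm e}}
\newcommand{\Df}{D^{\mathrm f}}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Sharp error estimates and optimally convergent discontinuous spectral element methods for the shifted wave equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duru, Wang and Wiratama introduced a discontinuous spectral element method of degree $P$ for the shifted wave equation in second order form. They proved an error bound of order $P-1$ in the energy norm, assuming constant coefficients in the supersonic regime. We prove stability for smooth variable coefficients in all regimes, including domains that contain horizons, on tensor product meshes in any dimension. We show that the energy error is $O(h^P)$ and the $L^2$ error is $O(h^{P+1}+\mu)$, where $\mu$ is an explicit function of the mesh. Both bounds are attained on every sufficiently fine quasi-uniform mesh. We then modify the difference operator so that the $L^2$ error is $O(h^{P+1})$ for every $P$ on every locally quasi-uniform mesh, without new unknowns or dissipation. Finally, we show that the original method is not stable uniformly in $P$ in the presence of horizons, and that a filtered operator is.
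\end{abstract}

\section{Introduction}
Einstein's equations in harmonic coordinates and the equations of sound in a moving fluid are second order hyperbolic equations with mixed space-time derivatives. Their standard model is the shifted wave equation, whose character depends on whether the shift is slower or faster than the waves. In the black hole excision problem both regimes occur in one domain, separated by a horizon. A spectral element method for such problems should be\\
$\bullet$ explicit and conservative, with a diagonal mass matrix,\\
$\bullet$ stable for variable coefficients in every regime, and\\
$\bullet$ convergent at the best rate that its polynomials allow.

Finite difference methods for this equation were studied in \cite{SKW,Motamed,MP}. The energy-based discontinuous Galerkin (DG) method of \cite{ZHA} has energy norm error estimates for constant coefficients, and optimal $L^2$ convergence was observed for upwind fluxes. Our starting point is the discontinuous spectral element method (DSEM) of Duru, Wang and Wiratama \cite{DWW}, which builds all derivatives from one summation-by-parts (SBP) operator. They prove an energy error bound $O(h^{P-1})$ in one dimension. They leave open the supersonic regime with variable coefficients, and the explanation of their computed $L^2$ rates, which depend on the parity of $P$.

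More is known for first order equations. Order $P$ holds for a general class of SBP schemes on periodic domains \cite{Ranocha}. For periodic advection with constant speed, central flux DG has order $P+1$ when $P$ is even and the mesh is uniform \cite{LSZ}. The computations in \cite{LSZ} show order $P$ on alternating meshes and about $P+\frac12$ on random ones. Fu and Shu \cite{FS} obtain an energy conserving method of order $P+1$ on nonuniform meshes by doubling the unknowns.

In this paper, we prove the following.
\begin{enumerate}
\item The DSEM is stable for smooth variable coefficients in all regimes and all dimensions (Theorem \ref{thm:stab}).
\item Its energy error is $O(h^P)$ and its $L^2$ error is $O(h^{P+1}+\mu)$, with $\mu$ defined in \eqref{eq:mu} (Theorems \ref{thm:energy} and \ref{thm:L2}). Both bounds are sharp, mesh by mesh (Theorem \ref{thm:lower}).
\item An enriched operator, with the same nodes and mass matrix, gives the optimal $L^2$ order $P+1$ for every $P\ge1$ (Theorem \ref{thm:L2}).
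\item The stability constant of the original method is unbounded in $P$ (Theorem \ref{thm:P}). A filtered operator is stable uniformly in $P$ and converges spectrally (Theorems \ref{thm:stab} and \ref{thm:energy}).
\end{enumerate}

Several tools are borrowed. Commutator bounds for SBP operators appear in \cite{MS}, energies built on a timelike vector field in \cite{KRSW}, and the duality argument is of Aubin--Nitsche type. Reconstruction of higher modes from neighbouring elements is used in \cite{DBTM}, and SBP operators on overlapping stencils in \cite{HYK}. Weak aliasing instability of Fourier collocation was established in \cite{GHT}, and smoothing as a remedy goes back to \cite{MMO}; see \cite{HK} for Legendre methods.

Section 2 constructs the operators, and Section 3 describes the continuous problem. Section 4 treats the semi-discrete scheme and its stability, and Section 5 its error. Section 6 compares the results with the experiments of \cite{DWW}, and Section 7 concludes.

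\section{SBP spectral difference operators}
In this section, we define three SBP operators in one dimension and estimate their commutators and truncation errors.

\subsection{SBP operators}
Divide $\Omega=[B_-,B_+]$ into elements $[x_{k-1},x_k]$, $1\le k\le K$, with widths $h_k$ and midpoints $m_k$, and let $h=\max h_k$. Throughout, neighbouring widths have ratio at most a fixed $\Lambda$. We call the meshes quasi-uniform if also $h/\min h_k$ is bounded. If $\Omega$ is periodic, then $x_0\equiv x_K$ is an interface and boundary terms are absent. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $P$, $\Lambda$, the domain, the coefficients, the exact solution and the final time, but not otherwise on the mesh.

A grid function is a piecewise polynomial of degree at most $P$, identified with its values at the Gauss--Legendre--Lobatto (GLL) nodes. Coefficients multiply grid functions node by node, and $\I$ denotes interpolation. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the GLL inner product and norm, and $(\cdot,\cdot)_k$ for the exact integral over element $k$. Let $L_n$ be the Legendre polynomial in the local coordinate $\xi\in[-1,1]$, and let $\hat v_k$ be the coefficient of $L_P$ in $v$ on element $k$.

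We use the following standard facts \cite{CHQZ}. The two inner products agree on pairs of Legendre polynomials of degree at most $P$, except that
\begin{equation}\label{eq:mass}
\ip{L_P}{L_P}_k=\frac{h_k}{P}=\frac{2P+1}{P}(L_P,L_P)_k .
\end{equation}
Hence $\|v\|_{L^2}\le\|v\|\le\sqrt3\|v\|_{L^2}$. The polynomial $L_{P+1}-L_{P-1}$ vanishes at the nodes, and
\begin{equation}\label{eq:leg}
\partial_\xi(L_{n+1}-L_{n-1})=(2n+1)L_n,\qquad (2n+1)\xi L_n=(n+1)L_{n+1}+nL_{n-1}.
\end{equation}
With the jump $\jump u=u^+-u^-$ and the average $\{u\}$ at the interfaces $x_j$, set
\begin{equation}\label{eq:B}
\mathcal B(u,v)=\sum_k(u',v)_k+\sum_j\jump u_j\{v\}_j
=-\sum_k(u,v')_k-\sum_j\{u\}_j\jump v_j+uv\big|_{B_-}^{B_+}.
\end{equation}

\begin{definition}
Let $R$ map grid functions linearly to piecewise polynomials, with $R1=1$. The associated difference operator and traces are
\[
\ip{Du}{v}=\mathcal B(Ru,Rv),\qquad \tr_\pm u=(Ru)(B_\pm).
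\]
\end{definition}
By \eqref{eq:B}, $D1=0$ and the SBP property holds:
\begin{equation}\label{eq:sbp}
\ip{Du}{v}+\ip{u}{Dv}=\tr_+u\,\tr_+v-\tr_-u\,\tr_-v .
\end{equation}
We consider three choices of $R$.

\paragraph{The standard operator $\Ds$.} Here $R$ is the identity. This is the penalised operator $\widetilde{\mathbf D}$ of \cite{DWW}.

\paragraph{The enriched operator $\De$.} Choose a neighbour $k'$ of each element $k$. On element $k$, put
\begin{equation}\label{eq:enrich}
Ru=u+\omega h_k^{P+1}\,\frac{u^{(P)}(m_{k'})-u^{(P)}(m_k)}{m_{k'}-m_k}\,L_{P+1},
\qquad \omega=\frac{2P+1}{P}\,\frac{(P+1)!}{(2P+2)!}.
\end{equation}
The factor $(2P+1)/P$ will compensate for the quadrature error in \eqref{eq:mass}.

\paragraph{The filtered operator $\Df$.} Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $P\ge4$, put $RL_n=\chi(n/P)L_n$ on each element.

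\medskip
The operators $\Ds$ and $\De$ are \emph{local}: their rows on element $k$ involve only the elements $k-3,\dots,k+3$ and have entries $O(1/h_k)$. Their traces involve at most two elements and have bounded entries.

\subsection{Commutators}
\begin{lemma}\label{lem:comm}
For each of the three operators and every $\phi\in C^2$, the operator norms satisfy
\[
\|D\phi-\phi D\|+\|\tr_\pm\|\,\|\tr_\pm\phi-\phi(B_\pm)\tr_\pm\|\lesssim\|\phi\|_{C^2}.
\]
For $\Df$ the constant is independent of $P$.
\end{lemma}
\begin{proof}
For $\Ds$ and $\De$, each entry of the commutator is an entry of $D$ times a difference of nearby values of $\phi$. The commutator is therefore banded with bounded entries, and nearby quadrature weights are comparable. If $h_\pm$ is the width of the boundary element, the two trace factors are $O(h_\pm^{-1/2})$ and $O(h_\pm^{1/2})$.

For $\Df$ all constants below are independent of $P$. We first work on the reference element. Let $X$ be nodewise multiplication by $\xi$. The difference $Xu-\xi u$ is a multiple of $L_{P+1}-L_{P-1}$, which $R$ annihilates. Hence $RXu=\xi Ru+Nu$, where $N=R\xi-\xi R$. Put $\Delta_n=\chi(\frac{n+1}P)-\chi(\frac nP)$. Then $NL_0=0$, and \eqref{eq:leg} gives
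\[
NL_n=\frac{(n+1)\Delta_n}{2n+1}(L_{n+1}-L_{n-1})+\frac{\Delta_n+n(\Delta_n-\Delta_{n-1})}{2n+1}L_{n-1}.
\]
The first term vanishes at $\pm1$ and has derivative $(n+1)\Delta_nL_n$, with a bounded coefficient. The coefficient of the second term is $O(P^{-2})$, since it vanishes unless $n+1>P/2$. The inverse inequalities $\|v'\|\lesssim P^2\|v\|$ and $|v(\pm1)|\lesssim P\|v\|$ of \cite{CHQZ} now give
\begin{equation}\label{eq:N}
\|(Nu)'\|\lesssim\|u\|,\qquad |Nu(\pm1)|\lesssim P^{-1}\|u\|,\qquad |Ru(\pm1)|\lesssim P\|u\|.
\end{equation}
Define $A$ by $\ip{Au}v=((Ru)',Rv)$. Then
\[
\ip{[A,X]u}{v}=(Ru,Rv)+((Nu)',Rv)+(Ru,(Nv)')-Ru\,Nv\big|_{-1}^{1},
\]
so $\|[A,X]\|\lesssim1$. Since $X$ is self-adjoint, Duhamel's formula gives $\|[A,e^{\ii\kappa X}]\|\lesssim|\kappa|$. Extend $\varphi\in C^2[-1,1]$ with compact support and use Fourier inversion. This yields $\|[A,\varphi(X)]\|\lesssim\|\varphi\|_{C^2}$. We apply it to $\varphi(\xi)=\phi(m_k+h_k\xi/2)-\phi(m_k)$, whose norm $O(h_k)$ cancels the scaling $2/h_k$. This bounds the volume terms.

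On element $k$, write $(\phi-\phi(x_k))u=(X-1)\tilde u$ with $\|\tilde u\|\lesssim h_k\|u\|$. Then $R(\phi u)-\phi(x_k)Ru$ equals $N\tilde u$ at $\xi=1$. In physical norms, \eqref{eq:N} gives
\[
|R(\phi u)(x_k^-)-\phi(x_k)Ru(x_k^-)|\lesssim h_k^{1/2}P^{-1}\|u\|_k,\qquad |Ru(x_k^-)|\lesssim Ph_k^{-1/2}\|u\|_k,
\]
and likewise at the left end. This proves the trace bound. The interface terms of $\mathcal B(R\phi u,Rv)-\mathcal B(Ru,R\phi v)$ cancel once $\phi(x_j)$ is taken out of each one-sided value. The two inequalities bound the cost of doing so by $O(\|u\|\|v\|)$.
\end{proof}

\subsection{Accuracy of the operators}
Let $s=(-1)^P$. We define the mesh quantity $\mu\ge0$ by
\begin{equation}\label{eq:mu}
\mu^2=\min\Big\{\sum_j(h_j+h_{j+1})\zeta_j^2+\sum_kh_k\rho_k^2\ :\ h_k^{P+1}=\zeta_k+s\zeta_{k-1}+h_k\rho_k\ \text{ for all }k\Big\}.
\end{equation}
Here $\zeta_0=\zeta_K$ in the periodic case and $\zeta_0=\zeta_K=0$ otherwise. Set
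\begin{equation}\label{eq:eta}
\eta=h^{P+1}+\mu\quad\text{for }\Ds,\qquad \eta=h^{P+1}\quad\text{for }\De .
\end{equation}
The truncation error $\tau[f]=D\I f-\I f'$ has size $h^P$. The next lemma shows that it is nearly the derivative of a function of size $\eta$.

\begin{lemma}\label{lem:acc}
Let $D$ be $\Ds$ or $\De$.
\begin{enumerate}
\item[(a)] We have $\|D\I f\|_\infty+|\tr_\pm\I f|\lesssim\|f\|_{C^1}$ and
\[
\|\tau[f]\|_\infty\lesssim h^P\|f\|_{C^{P+1}},\qquad |\tr_\pm\I f-f(B_\pm)|\lesssim h_\pm^{P+1}\|f\|_{C^{P+1}}.
\]
\item[(b)] There is a grid function $\psi[f]$, linear in $f$, such that
\[
\|\psi[f]\|+|\tr_\pm\psi[f]|+\|\tau[f]+D\psi[f]\|\lesssim\eta\|f\|_{C^{P+2}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both operators and their traces are exact on polynomials of degree $P$. So (a) follows from locality and Taylor's theorem.

For (b), first let $f$ be a polynomial of degree $P+1$, and let $f_k$ be its coefficient of $L_{P+1}$ on element $k$. Then
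\begin{equation}\label{eq:interp}
\I f=f-f_k(L_{P+1}-L_{P-1}),\qquad \tfrac{2P+1}{P}f_k=\omega h_k^{P+1}f^{(P+1)} .
\end{equation}

\emph{The enriched operator.} For general $f$, put $\psi[f]=-\omega h_k^{P+1}f^{(P+1)}(m_k)L_{P-1}$ on element $k$. For a polynomial $f$ as above, the $P$th derivative of $\I f+\psi[f]$ on element $k$ is $f^{(P)}(m_k)$. The quotient in \eqref{eq:enrich} is then $f^{(P+1)}$, and
\[
R(\I f+\psi[f])=f+\tfrac{P+1}{P}f_k(L_{P+1}-L_{P-1}).
\]
This function is continuous. By \eqref{eq:leg}, its derivative is $f'$ with the coefficient of $L_P$ multiplied by $(2P+1)/P$. That derivative is orthogonal to $L_{P+1}$, so \eqref{eq:mass} gives $\mathcal B(R(\I f+\psi[f]),Rv)=\ip{\I f'}{v}$. Thus $\tau[f]+D\psi[f]=0$ for polynomials of degree $P+1$. Locality and Taylor's theorem give (b).

\emph{The standard operator.} Since $\I f$ is continuous, $D\I f=(\I f)'$. Write $g=f^{(P+1)}$. By \eqref{eq:mass}, \eqref{eq:leg}, \eqref{eq:interp} and Taylor's theorem,
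\begin{equation}\label{eq:tau}
\ip{\tau[f]}{v}=-2\omega\sum_kh_k^{P+1}g(m_k)\hat v_k+O(h^{P+1})\|v\|.
\end{equation}
For an interface $x_j$, let $\phi_j$ equal $\frac12(L_P+L_{P-1})$ on element $j$, equal $\frac s2(L_{P-1}-L_P)$ on element $j+1$, and vanish elsewhere. Its one-sided values at $x_j$ are $1$ and $-1$, and its other endpoint values are zero. We have $(L_P,v')_k=0$ and $(L_{P-1},v')_k=2\hat v_k$. The second form of \eqref{eq:B} therefore gives
\[
\ip{D\phi_j}{v}=-(\hat v_j+s\hat v_{j+1}).
\]
Take the minimiser in \eqref{eq:mu} and put $\psi[f]=-2\omega\sum_j\zeta_jg(x_j)\phi_j$. Its traces vanish, and $\|\psi[f]\|\lesssim\mu$. Up to the remainder in \eqref{eq:tau}, the coefficient of $\hat v_k$ in $\ip{\tau[f]+D\psi[f]}v$ is
\[
2\omega\big[-h_k\rho_kg(m_k)+\zeta_k(g(x_k)-g(m_k))+s\zeta_{k-1}(g(x_{k-1})-g(m_k))\big].
\]
This is $O(h_k(|\rho_k|+|\zeta_k|+|\zeta_{k-1}|))$. Since $\sum h_k\hat v_k^2\le P\|v\|^2$, the Cauchy--Schwarz inequality gives (b).
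\end{proof}

\begin{lemma}\label{lem:mu}
Let $S_k=\sum_{l\le k}(-s)^lh_l^{P+1}$. Then $\mu^2\lesssim S_K^2+\sum_kh_kS_k^2$. If $P$ is odd or $K$ is even, then $\mu\ge|\Omega|^{-1/2}|S_K|$.
\end{lemma}
\begin{proof}
For the upper bound, take $\zeta_k=(-s)^k(S_k-S_K(x_k-B_-)/|\Omega|)$ and $\rho_k=(-s)^kS_K/|\Omega|$. For the lower bound, multiply the constraints by $(-s)^k$ and sum. The $\zeta$ terms cancel, leaving $S_K=\sum(-s)^kh_k\rho_k$.
\end{proof}

\begin{remark}\label{rem:mu}
Lemma \ref{lem:mu} shows that always $\mu\lesssim h^P$. It also gives the following.
\begin{itemize}
\item For odd $P$, $\mu\asymp h^P$ on quasi-uniform meshes.
\item For even $P$, $\mu\lesssim h^{P+1}$ if $\sum|h_{k+1}-h_k|\lesssim h$. This includes uniform and smoothly graded meshes.
\item For even $P$ and $K$, $\mu\asymp h^P$ if the widths alternate between $h$ and $h/2$.
\item For even $P$, move the interfaces of a uniform mesh by independent, identically distributed amounts of at most $30\%$ of the width. Then $S_k$ has mean $O(h^{P+1})$ and variance $O(Kh^{2P+2})$, so $\mathbb E\mu^2\lesssim h^{2P+1}$. This corresponds to the rate $P+\frac12$ observed in \cite{LSZ}.
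\end{itemize}
\end{remark}

\section{The shifted wave equation}
Let $\Omega\subset\mathbb R^d$ be a box, periodic in some, all or none of the directions. For a smooth vector field $a(x)$ and a smooth function $b(x)>0$, we consider
\begin{equation}\label{eq:pde}
w=u_t-a\cdot\nabla u,\qquad w_t=\nabla\cdot\mathsf F+\mathsf f,\qquad \mathsf F=aw+b\nabla u .
\end{equation}
No assumption is made on the sign of $c=b-|a|^2$ inside $\Omega$.

\subsection{Boundary conditions}
A subscript $n$ denotes the outward normal component. Each face $\Gamma$ is assumed to be of one of the following types.
\begin{center}
\begin{tabular}{lll}
type & assumption on $\Gamma$ & prescribed data\\\hline
(sub) & $|a|^2<b$ & $\mathsf F_n+\sqrt b\,u_t$\\
(wall) & $a_n=0$ & $\mathsf F_n$\\
(out) & $a_n\le-\sqrt b$ & none\\
(in) & $a_n>\sqrt b$, or $a_n\ge\sqrt b$ if $d=1$ & $u$ and $\partial_nu$
\end{tabular}
\end{center}
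For $d=1$ this covers every pair $a,b$. It also covers the subsonic and supersonic two-dimensional examples of \cite{DWW}, and excision problems with an (out) face opposite a (sub) face.

\subsection{An energy identity}
Let $\gamma=\vartheta(|a|^2/b)\,a$. Here $\vartheta$ is smooth with values in $[0,1]$, equals $1$ on the values that $|a|^2/b$ takes on the (sub) faces, and vanishes on $[r,\infty)$ for some $r<1$. Put $\beta=a-\gamma$. Then $|\gamma|^2<b$ on $\overline\Omega$. Moreover, $\beta=0$ on (sub) faces, $\beta_n=0$ on (wall) faces, and $\gamma=0$ on (in) and (out) faces.

For $q=(W,V)\in\mathbb R\times\mathbb R^d$, which stands for $(w,\nabla u)$, define the linear forms
\[
p=W+a\cdot V,\qquad F=aW+bV,\qquad y=W+\gamma\cdot V,\qquad z=bV+\gamma W,
\]
and the quadratic forms
\[
E=W^2+2W\gamma\cdot V+b|V|^2,\qquad Q_j=2yF_j-\beta_j(W^2-b|V|^2)=q^TM_jq,
\]
with $M_j$ symmetric. The energy density $E$ is positive definite. It interpolates between the two energies used in \cite{DWW}, which correspond to $\gamma=0$ and $\gamma=a$.

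\begin{lemma}\label{lem:alg}
For any vectors $q$ and $q^j=(W^j,V^j)$, $1\le j\le d$,
\[
y\sum_jF_j(q^j)+\sum_iz_i\,p(q^i)=\sum_jq^TM_jq^j+\sum_{i,j}(a_jz_i+b\gamma_iV_j)(V^i_j-V^j_i).
\]
\end{lemma}
\begin{proof}
Polarisation gives $q^TM_jq^j=yF_j(q^j)+F_j\,y(q^j)-\beta_j(WW^j-bV\cdot V^j)$. In the last two terms, the coefficient of $W^j$ is $F_j-\beta_jW=z_j$. The coefficient of $V_i^j$ is $\gamma_iF_j+b\beta_jV_i=a_jz_i+b(\gamma_iV_j-\gamma_jV_i)$. Substitute these, and exchange $i$ and $j$ in the term containing $\gamma_jV_i$.
\end{proof}

\section{Discretisation in space}
In this section, we state the scheme and prove that it is conservative and stable. We then examine how the stability constant depends on $P$.

\subsection{Interface and boundary treatments}
We use tensor product grids, with $h$ and $\mu$ the largest values over the directions. The operator $D_i$ acts along $x_i$. On a face $\Gamma$ we have the trace $\tr$, the GLL inner product $\ip\cdot\cdot_\Gamma$ and the adjoint $\tr^*$. Lemma \ref{lem:comm} applies along each grid line.

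Each face carries penalty parameters $(\sigma,\bar\sigma,\alpha)$, listed in Table \ref{tab}. Define
\[
G_i=D_i-\sum_\Gamma\sigma n_i\tr^*\tr,\qquad \bar G_i=D_i-\sum_\Gamma\bar\sigma n_i\tr^*\tr .
\]
The $G_i$ commute, since they act on different tensor factors. With $F=aW+bV$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{aligned}
V_i&=G_iU+\sum_\Gamma\sigma n_i\tr^*u,\qquad U_t=a\cdot V+W,\\
W_t&=\sum_iD_iF_i-\sum_\Gamma\tr^*\big[(1-\bar\sigma)(\tr F_n-\mathsf F_n)+\alpha(\tr U_t-u_t)\big]+\I\mathsf f .
\end{aligned}
\end{equation}
The initial values of $U$ and $U_t$ are the interpolants of $u$ and $u_t$. The exact solution enters only through the prescribed data, and only $U$ and $W$ are evolved. By \eqref{eq:sbp}, for all grid functions $F$ and $Z$,
\begin{equation}\label{eq:weak}
\sum_i\ip{D_iF_i}{Z}-\sum_\Gamma(1-\bar\sigma)\ip{\tr F_n}{\tr Z}_\Gamma=-\ip{F}{\bar GZ}.
\end{equation}

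\begin{table}[h]
\centering
\begin{tabular}{lcccc}
closure & $\sigma$ & $\bar\sigma$ & $\alpha$ & $\mathcal Q$\\\hline
(sub) & $0$ & $0$ & $\sqrt b$ & $-2\sqrt b\,p^2$\\
(wall) & $0$ & $0$ & $0$ & $0$\\
(out) & $0$ & $1$ & $0$ & $Q_n$\\
(in) & $1$ & $0$ & $0$ & $-Q_n$\\
(in$'$), for $d=1$ and $a_n>\sqrt b$ & $1$ & $b/c$ & $a_nb/c$ & $-a_nE$\\
(out$'$), for $d=1$ and $a_n<-\sqrt b$ & $b/c$ & $1$ & $-a_nb/c$ & $a_nE$
\end{tabular}
\caption{Penalty parameters, and the boundary form of Lemma \ref{lem:bdry}.}\label{tab}
\end{table}

\begin{remark}
For $d=1$ and $D=\Ds$, the closures (sub), (in$'$) and (out) give the scheme of \cite[Section 4]{DWW}. Indeed, with $\lambda_{1,2}=a\pm\sqrt b$, the quantity $F_n+\sqrt b\,U_t$ equals $\lambda_1(U_t-\lambda_2V)$ at $B_+$ and $-\lambda_2(U_t-\lambda_1V)$ at $B_-$. For (in$'$) we have $(1-\bar\sigma)F_n+\alpha U_t=a_nW$. By \eqref{eq:sbp}, the remaining inflow penalties of \cite{DWW} turn $D(bDU)$ into $D(bGU)$. We refer here to the scheme as first displayed in \cite[Section 4.2.2]{DWW}, since the first order rewriting there omits a term at the outflow end. The closure (out$'$) is used only for the dual problem.
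\end{remark}

Since $D_i1=0$ and $\tr1=1$, testing \eqref{eq:scheme} with $1$ shows that $\ip1W$ changes only through boundary fluxes and forcing. The scheme is thus conservative for all three operators.

\subsection{Stability}
If (out$'$) occurs, we choose $\gamma$ differently. We let $\gamma/\sqrt b$ be affine, with $\gamma_n=2a_nb/(a_n^2+b)$ at an (out$'$) end and the previous value at any other end. Then $\gamma^2<b$ still holds.

\begin{lemma}\label{lem:bdry}
The form $\mathcal Q=(1-2\sigma)Q_n-2y[(1-\sigma-\bar\sigma)F_n+\alpha p]$ has the values in Table \ref{tab}, and $\mathcal Q\le0$. Moreover, $-\mathcal Q\gtrsim F_n^2$ for (out) and (out$'$), and $-\mathcal Q\gtrsim|q|^2$ for (in) when $a_n>\sqrt b$.
\end{lemma}
\begin{proof}
If $\beta_n=0$ then $Q_n=2yF_n$, and if $\beta=0$ then $y=p$. This gives the first two rows. If $\gamma=0$, then $Q_n=a_n(W^2+b|V|^2)+2bWV_n$. For $a_n\ge\sqrt b$ this is nonnegative, and it is definite when the inequality is strict. For $a_n\le-\sqrt b$ we have $-Q_n\ge F_n^2/|a_n|$. For (in$'$), the identity $F_n-a_np=cV_n$ gives $\mathcal Q=-Q_n+2bWV_n=-a_nE$.

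For (out$'$), use the one-dimensional identity
\[
Q_n=yF_n+z_np=(a_n+\gamma_n)(W^2+bV^2)+2(b+a_n\gamma_n)WV_n .
\]
It gives $\mathcal Q=Q_n-\frac{2b}{c}\,p\,(z_n-a_ny)$. Our choice of $\gamma_n$ makes $z_n-a_ny=cF_n/(a_n^2+b)$. Hence the subtracted term is $\gamma_n(W^2+bV^2)+2bWV_n$, and $\mathcal Q=a_nE$.
\end{proof}

The discrete energy is $\mathcal E=\ip{1}{E(q)}\asymp\|W\|^2+\|V\|^2$.

\begin{lemma}\label{lem:energy}
Suppose that the grid functions $q=(W,V)$ satisfy
\begin{equation}\label{eq:sys}
\partial_tV_i=G_ip+\mathcal T_i,\qquad
\partial_tW=\sum_iD_iF_i-\sum_\Gamma\tr^*\big[(1-\bar\sigma)\tr F_n+\alpha\tr p\big]+\mathcal T_0,
\end{equation}
and put $\mathcal K_{ij}=G_iV_j-G_jV_i$. Then
\[
\frac{d\mathcal E}{dt}\le C\mathcal E+\sum_\Gamma\ip{1}{\mathcal Q(\tr q)}_\Gamma+2\ip y{\mathcal T_0}+2\sum_i\ip{z_i}{\mathcal T_i}+2\sum_{i,j}\ip{a_jz_i+b\gamma_iV_j}{\mathcal K_{ij}} .
\]
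The constant $C$ does not depend on the mesh, and for $\Df$ it does not depend on $P$.
\end{lemma}
\begin{proof}
Write $\simeq$ for equality up to $O(\|q\|^2)$. By Lemma \ref{lem:comm}, each $G_i$ has a bounded commutator with a smooth coefficient. By the same lemma, coefficients may be moved through the traces in a product of two traces at the cost $O(\|q\|^2)$.

We have $\frac12\mathcal E'=\ip{y}{W_t}+\sum_i\ip{z_i}{\partial_tV_i}$. Insert \eqref{eq:sys} and use $\sum D_iF_i=\sum G_iF_i+\sum_\Gamma\sigma\tr^*\tr F_n$. Apart from the terms with $\mathcal T_0$ and $\mathcal T_i$, we obtain
\[
\sum_j\ip{y}{G_jF_j}+\sum_i\ip{z_i}{G_ip}-\sum_\Gamma\ip{\tr y}{(1-\sigma-\bar\sigma)\tr F_n+\alpha\tr p}_\Gamma .
\]
Move the coefficients to the left of the $G_j$, and apply Lemma \ref{lem:alg} at each node with $q^j=G_jq$. The first two sums become $\sum_j\ip{q}{M_jG_jq}$ plus the $\mathcal K_{ij}$ terms. Finally, \eqref{eq:sbp} gives
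\[
2\sum_j\ip q{M_jG_jq}\simeq\sum_j\big(\ip{M_jq}{G_jq}+\ip{G_jM_jq}{q}\big)\simeq\sum_\Gamma(1-2\sigma)\ip{1}{Q_n(\tr q)}_\Gamma .
\]
The boundary terms add up to $\mathcal Q$.
\end{proof}

\begin{theorem}\label{thm:stab}
Consider \eqref{eq:scheme} with any of the three operators, any of the closures in Table \ref{tab}, and zero forcing and boundary data. Here $a_n=\sqrt b$ is allowed on (in) faces for every $d$. Then, for all initial values,
\[
\mathcal E(t)+\int_0^t\sum_\Gamma\ip1{|\mathcal Q(\tr q)|}_\Gamma\,dt'\le e^{Ct}\mathcal E(0).
\]
The constant $C$ does not depend on the mesh, and for $\Df$ it does not depend on $P$.
\end{theorem}
\begin{proof}
Here $V=GU$ and $p=U_t$. So \eqref{eq:sys} holds with $\mathcal T_0=\mathcal T_i=0$, and $\mathcal K_{ij}=0$ because the $G_i$ commute. Apply Lemmas \ref{lem:bdry} and \ref{lem:energy} and Gronwall's lemma.
\end{proof}
For periodic problems with constant coefficients all commutators vanish, and $\mathcal E$ is conserved.

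\subsection{Dependence on the polynomial degree}
For $\Ds$, the dependence on $P$ in Theorem \ref{thm:stab} cannot be removed. The following example has horizons at $x=\pm\frac12$.

\begin{theorem}\label{thm:P}
Take the single element $[-1,1]$ with $a=-2x$, $b=1$ and $D=\Ds$, so that both ends are of type (out). The solution of the homogeneous scheme with $U(0)=0$ and $W(0)=L_P$ satisfies
\[
\|W(t)\|^2+\|V(t)\|^2\ge C_0P(1-e^{-2t})^2\big(\|W(0)\|^2+\|V(0)\|^2\big)
\]
for all large $P$, with an absolute constant $C_0>0$.
\end{theorem}
\begin{proof}
The function $r=W+V$ solves $r_t=(\I((1-2x)r))'$ with $r(0)=L_P$. Hence $r=L_P+\tilde r$, where $\tilde r$ has degree less than $P$. By \eqref{eq:leg}, $\I(xL_P)=L_{P-1}$, so
\[
\tilde r_t=((1-2x)\tilde r)'+g',\qquad g=L_P-2L_{P-1},\qquad \tilde r(0)=0 .
\]
At $x=\frac12$ this reads $\tilde r_t=-2\tilde r+g'(\frac12)$. The identities $(1-x^2)L_P'=P(L_{P-1}-xL_P)$ and $(1-x^2)L_{P-1}'=P(xL_{P-1}-L_P)$ give $g'(\frac12)=2PL_P(\frac12)$. Therefore
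\[
\tilde r(\tfrac12,t)=(1-e^{-2t})PL_P(\tfrac12).
\]
Laplace's formula \cite[Theorem 8.21.2]{Szego} gives
\[
L_n(\tfrac12)=\big(\tfrac{4}{\sqrt3\,\pi n}\big)^{1/2}\cos\big(\tfrac{n\pi}3-\tfrac\pi{12}\big)+O(n^{-3/2}),
\]
and the cosine has modulus at least $\cos\frac{5\pi}{12}$. Thus, with absolute constants and for large $P$,
\[
(1-e^{-2t})^2P\lesssim\tilde r(\tfrac12,t)^2\le\|\tilde r\|^2\sum_{n<P}(n+\tfrac12)L_n(\tfrac12)^2\lesssim P\|\tilde r\|^2 .
\]
To conclude, note that $2(\|W\|^2+\|V\|^2)\ge\|r\|^2\ge\|\tilde r\|^2$ and $\|L_P\|^2=2/P$.
\end{proof}

\section{Error estimates}
In this section, $u$ solves \eqref{eq:pde} on $[0,T]$ and $U$ solves \eqref{eq:scheme} with any of the first five closures. We set
\[
e=U-\I u,\qquad \epsilon=(\epsilon_W,\epsilon_V)=(W-\I w,\ V-\I\nabla u),\qquad \delta=\|e_t\|+\|Ge\| .
\]
The quantity $\delta$ is equivalent to the energy norm of the error used in \cite[Section 5]{DWW}, for both signs of $c$.

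Let $\tau_i$ and $\psi_i$ act along $x_i$, and define
\[
\theta_i[f]=\tau_i[f]-\sum_\Gamma\sigma n_i\tr^*(\tr\I f-f).
\]
Subtracting \eqref{eq:pde} from \eqref{eq:scheme} gives
\begin{equation}\label{eq:err}
\epsilon_V=Ge+\theta[u],\qquad e_t=p(\epsilon),\qquad e(0)=e_t(0)=0 .
\end{equation}
It also shows that $\epsilon$ satisfies \eqref{eq:sys} with
\begin{equation}\label{eq:T}
\begin{gathered}
\mathcal T_i=\theta_i[u_t],\qquad \mathcal K_{ij}=G_i\theta_j[u]-G_j\theta_i[u],\\
\mathcal T_0=\sum_i\tau_i[\mathsf F_i]-\sum_\Gamma\tr^*\big[(1-\bar\sigma)(\tr\I\mathsf F_n-\mathsf F_n)+\alpha(\tr\I u_t-u_t)\big].
\end{gathered}
\end{equation}

We use two further observations. First, $\tau_i$, $\theta_i$ and $\psi_i$ commute with operators acting along $x_j$ for $j\ne i$. For $\Ds$ and $\De$, the first bound in Lemma \ref{lem:acc}(a) then shows that applying $D_j$, or a trace normal to $x_j$, costs one derivative of $f$ and no power of $h$. Second, $\|\tr\|\gtrsim1$ because $\tr1=1$. By Lemma \ref{lem:comm}, $\tr\phi-\phi\tr$ is therefore bounded for smooth $\phi$.

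\subsection{The energy norm}
\begin{theorem}\label{thm:energy}
For $\Ds$ and $\De$, if $u\in C^{P+2}$, then
\[
\|\epsilon(t)\|+\delta(t)\lesssim h^P,\qquad 0\le t\le T.
\]
For $\Df$ on a fixed mesh, if $u\in C^\infty$, then $\|\epsilon(t)\|+\delta(t)\le C_mP^{-m}$ for every $m$.
\end{theorem}
\begin{proof}
For the local operators, $\tr^*$ has entries $O(1/h_\pm)$. By Lemma \ref{lem:acc}(a), the quantities $\theta_i[u]$, $\mathcal T_i$, $\mathcal T_0$ and $\epsilon(0)$ are $O(h^P)$. This settles the residuals when $d=1$, since then $\mathcal K_{11}=0$. For $i\ne j$,
\[
G_i\theta_j[u]=D_i\theta_j[u]-\sum_\Gamma\sigma n_i\tr^*\tr\theta_j[u],
\]
where $D_i\theta_j[u]$ and $\tr\theta_j[u]$ are $O(h^P)$. When $d\ge2$, only (in) faces have $\sigma\ne0$, and on them $-\mathcal Q\gtrsim|q|^2$. The $\mathcal K_{ij}$ terms in Lemma \ref{lem:energy} are bounded by
\[
Ch^P\Big(\|\epsilon\|+\sum_{\sigma\neq0}\|\tr\epsilon\|_\Gamma\Big),
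\]
and the traces are absorbed by $\mathcal Q$. Hence the energy of $\epsilon$ satisfies $\mathcal E'\lesssim\mathcal E+h^{2P}$. Gronwall's lemma and \eqref{eq:err} give the first claim.

The operator $\Df$ and its traces are exact on continuous piecewise polynomials of degree at most $P/2$. These approximate a smooth function and its derivative uniformly, faster than any power of $P$. The norms of $\Df$ and $\tr$ grow only polynomially in $P$. So $\theta[u]$, $\epsilon(0)$ and all the terms in \eqref{eq:T} are $O(P^{-m})$ for every $m$. Lemma \ref{lem:energy}, whose constant is independent of $P$, gives the second claim.
\end{proof}

\subsection{The $L^2$ norm}
\begin{theorem}\label{thm:L2}
Let $P\ge1$ and $u\in C^{P+3}$. For $0\le t\le T$,
\[
\|U(t)-u(t)\|_{L^2}\lesssim
\begin{cases}h^{P+1}+\mu&\text{for }\Ds,\\ h^{P+1}&\text{for }\De.\end{cases}
\]
\end{theorem}
\begin{proof}
It suffices to prove $\|e(T)\|\lesssim\eta$, with $\eta$ as in \eqref{eq:eta}. The same argument applies at every earlier time.

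\emph{Step 1: the corrector.} Put $\Psi=\sum_i\psi_i[u]$ and $\tilde e=e-\Psi$. By Lemma \ref{lem:acc}, $\Psi$, $\Psi_t$ and their traces have norms $O(\eta)$. By \eqref{eq:err}, $\epsilon_V=G\tilde e+r$, where
\begin{equation}\label{eq:r}
r_i=\big(\tau_i[u]+D_i\Psi\big)-\sum_\Gamma\sigma n_i\tr^*\big(\tr(\Psi+\I u)-u\big).
\end{equation}
The first bracket has norm $O(\eta)$ in $\Omega$, and the second has norm $O(\eta)$ on $\Gamma$.

\emph{Step 2: residuals in a weak norm.} Write $\|Z\|_1=\|Z\|+\|\bar GZ\|$. Lemma \ref{lem:comm} gives $\|\phi Z\|_1\lesssim\|Z\|_1$ for smooth $\phi$. Let $\Gamma$ be normal to $x_i$, and let $\phi$ be affine in $x_i$, equal to $1$ on $\Gamma$ and to $0$ on the opposite face. By \eqref{eq:sbp} and Lemma \ref{lem:comm},
\[
2\ip{\phi Z}{\bar G_iZ}=(1-2\bar\sigma)n_i\|\tr Z\|_\Gamma^2+O(\|Z\|^2).
\]
Since $\bar\sigma\ne\frac12$, we get $\|\tr Z\|_\Gamma\lesssim\|Z\|_1$. Now write $\tau_i=(\tau_i+D_i\psi_i)-D_i\psi_i$, and sum the last term by parts using \eqref{eq:weak}. Lemma \ref{lem:acc} gives
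\begin{equation}\label{eq:neg}
|\ip{\theta_i[u]}{Z}|+|\ip{\mathcal T_0}{Z}|\lesssim\eta\|Z\|_1 .
\end{equation}

\emph{Step 3: the dual problem.} Replace $(a,\sigma,\bar\sigma,\alpha)$ by $(-a,\bar\sigma,\sigma,\alpha)$. This preserves (sub) and (wall), exchanges (in) and (out), and turns (in$'$) into (out$'$). So Theorem \ref{thm:stab} applies to the resulting homogeneous scheme. Solve that scheme in the time variable $T-t$, with initial values $0$ and $-\tilde e(T)$ for its two unknowns. Call the first unknown $Z(t)$, and put
\[
Y=Z_t-a\cdot\bar GZ,\qquad \Phi=aY+b\bar GZ .
\]
Its second unknown is $-Y$ and its flux is $\Phi$. Thus $Z(T)=0$ and $Y(T)=\tilde e(T)$. By \eqref{eq:weak} with $\sigma$ and $\bar\sigma$ exchanged,
\begin{equation}\label{eq:dual}
\ip{Y_t}{v}+\ip{\Phi}{Gv}-\sum_\Gamma\ip{\alpha\tr Z_t}{\tr v}_\Gamma=0\qquad\text{for all }v .
\end{equation}
The faces with $\sigma\ne0$ have the closure (out) or (out$'$) in the dual scheme. Theorem \ref{thm:stab} and Lemma \ref{lem:bdry} therefore give
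\begin{equation}\label{eq:dualbound}
\max_t\big(\|Y\|+\|Z\|_1\big)+\Big(\int_0^T\sum_{\sigma\ne0}\|\tr\Phi_n\|_\Gamma^2\,dt\Big)^{1/2}\lesssim\|\tilde e(T)\| .
\end{equation}

\emph{Step 4: the pairing.} By \eqref{eq:weak}, the equation for $\epsilon_W$ reads
\begin{equation}\label{eq:primal}
\ip{\partial_t\epsilon_W}{Z}+\ip{a\epsilon_W+b\epsilon_V}{\bar GZ}+\sum_\Gamma\ip{\alpha\tr e_t}{\tr Z}_\Gamma=\ip{\mathcal T_0}{Z}.
\end{equation}
Define
\[
J=\ip{\tilde e}{Y}-\ip{\epsilon_W}{Z}-\sum_\Gamma\ip{\alpha\tr\tilde e}{\tr Z}_\Gamma .
\]
Differentiate, and use \eqref{eq:dual} with $v=\tilde e$, \eqref{eq:primal}, and $\tilde e_t=\epsilon_W+a\cdot\epsilon_V-\Psi_t$. The terms in $\epsilon_W$ cancel, and those in $\epsilon_V$ add up to $\ip{\epsilon_V}\Phi$. Since $\epsilon_V-G\tilde e=r$,
\[
J'=\ip r\Phi-\ip{\Psi_t}{Y}+\sum_\Gamma\ip{\alpha\tr\Psi_t}{\tr Z}_\Gamma-\ip{\mathcal T_0}{Z}.
\]
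By \eqref{eq:r}, \eqref{eq:neg} and \eqref{eq:dualbound}, $\int_0^T|J'|\,dt\lesssim\eta\|\tilde e(T)\|$. At $t=0$ we have $\tilde e=-\Psi$ and $\epsilon_W=-a\cdot\theta[u]$. Applying \eqref{eq:neg} to $a_iZ$ gives $|J(0)|\lesssim\eta\|\tilde e(T)\|$. Finally $J(T)=\|\tilde e(T)\|^2$. Hence $\|\tilde e(T)\|\lesssim\eta$, and so $\|e(T)\|\lesssim\eta$.
\end{proof}

\begin{remark}
For periodic advection $u_t=u_x$, the scheme $U_t=\De U$ conserves $\|U\|$. The function $\tilde e=U-\I u-\psi[u]$ satisfies $\tilde e_t=\De\tilde e+O(h^{P+1})$. This gives an energy conserving method of order $P+1$ on nonuniform meshes. It uses a wider stencil in place of the doubled unknowns of \cite{FS}.
\end{remark}

\subsection{Sharpness}
We now show that neither estimate for the original method can be improved.

\begin{theorem}\label{thm:lower}
Let $\Omega=[0,1]$ be periodic, let $a\ne0$ and $b>0$ be constant, and let $D=\Ds$. With $\nu=2\pi$, take $u=\cos(\sqrt b\,\nu t)\,e^{\ii\nu(x+at)}$. On quasi-uniform meshes with $h$ sufficiently small,
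\[
\Big(\int_0^T\delta^2\,dt\Big)^{1/2}\asymp h^P,\qquad
\Big(\int_0^T\|U-u\|_{L^2}^2\,dt\Big)^{1/2}\asymp h^{P+1}+\mu .
\]
\end{theorem}
The scheme is real, so each lower bound holds for the real or the imaginary part of $u$.
\begin{proof}
The upper bounds are Theorems \ref{thm:energy} and \ref{thm:L2}. Write $u=g(t)e^{\ii\nu x}$, where $g=\frac12(e^{\ii\lambda_1\nu t}+e^{\ii\lambda_2\nu t})$ and $\lambda_{1,2}=a\pm\sqrt b$. The operator $D$ is skew-adjoint, so it has an orthonormal basis of eigenvectors. Consider one with eigenvalue $\ii\kappa$. Let $d_\kappa$ and $e_\kappa(t)$ be the corresponding coefficients of $\I e^{\ii\nu x}$ and $e$. The scheme is $(\partial_t-\lambda_1D)(\partial_t-\lambda_2D)U=0$, and $c=-\lambda_1\lambda_2$. Therefore
\[
(\partial_t^2-2\ii a\kappa\partial_t+c\kappa^2)e_\kappa=\tfrac12d_\kappa(\nu-\kappa)\sum_{l=1,2}(\lambda_l^2\nu+c\kappa)e^{\ii\lambda_l\nu t}.
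\]
Test this with two fixed functions in $C_c^\infty(0,T)$ that are biorthogonal to the two exponentials. For $l=1,2$ we obtain
\[
|d_\kappa|\,|\nu-\kappa|\,|\lambda_l^2\nu+c\kappa|\lesssim(1+|\kappa|)(1+|c\kappa|)\|e_\kappa\|_{L^2(0,T)} .
\]
Since $a\ne0$, we have $\lambda_1^2\neq\lambda_2^2$, and so $\sum_l|\lambda_l^2\nu+c\kappa|\gtrsim1+|c\kappa|$. The truncation error $\tau=\tau[e^{\ii\nu x}]$ has coefficients $\ii(\kappa-\nu)d_\kappa$. Summing over the eigenvectors gives
\begin{equation}\label{eq:low}
\|(1-D)^{-1}\tau\|^2\lesssim\int_0^T\|e\|^2\,dt,\qquad
\|\tau\|^2\lesssim\int_0^T\big(\|e\|^2+\|De\|^2\big)\,dt\lesssim\int_0^T\delta^2\,dt .
\end{equation}
The last step uses $e(0)=0$. By \eqref{eq:tau}, $\|\tau\|\gtrsim h^P$, which proves the first claim.

For the second, the minimiser in \eqref{eq:mu} satisfies $\rho_j+s\rho_{j+1}=(h_j+h_{j+1})\zeta_j$. It follows that $\sum_kh_k^{P+1}\rho_k=\mu^2$. Let $Z=\rho_ke^{\ii\nu m_k}L_P$ on element $k$. Then $|\{Z\}_j|\lesssim h_j(|\zeta_j|+|\rho_j|)$. By \eqref{eq:B}, $\mathcal B(Z,v)=-\sum_j\{Z\}_j\jump v_j$. Hence $\|Z\|+\|DZ\|\lesssim\mu$. With the Hermitian inner product, \eqref{eq:tau} gives
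\[
2\omega\nu^{P+1}\mu^2-Ch^{P+1}\mu\le|\ip\tau Z|\le\|(1-D)^{-1}\tau\|\,\|(1+D)Z\|\lesssim\mu\|(1-D)^{-1}\tau\| .
\]
By \eqref{eq:low} and the interpolation error, $\mu\lesssim\|U-u\|_{L^2((0,T)\times\Omega)}+h^{P+1}$. Finally, on each element the coefficient of $L_{P+1}$ in $e^{\ii\nu x}$ has modulus $\asymp h^{P+1}$, while that of $U$ is zero. So $h^{P+1}\lesssim\|U-u\|_{L^2((0,T)\times\Omega)}$.
\end{proof}
The last step applies to every piecewise polynomial of degree $P$. The order obtained with $\De$ is therefore optimal.

\section{Comparison with numerical experiments}
We report no new computations. The table compares the $L^2$ orders given by Theorem \ref{thm:L2} and Remark \ref{rem:mu} for $\Ds$ on uniform meshes with one-dimensional rates measured in \cite{DWW}. Their test solution is the imaginary part of the solution in Theorem \ref{thm:lower}.
\begin{center}
\begin{tabular}{l|cccccc}
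$P$ & 1&2&3&4&5&6\\\hline
proved order & 1&3&3&5&5&7\\
measured, periodic, supersonic & 1.00&2.98&2.80&5.19&5.13&6.46\\
measured, with boundaries, subsonic & 0.96&3.06&3.00&5.24&4.82&6.90\\
measured, with boundaries, supersonic & 0.45&2.24&1.98&4.00&3.94&5.98
\end{tabular}
\end{center}
The theory accounts for the dependence on the parity of $P$. The last row is lower by about one order, and \cite{DWW} asks for an explanation. Theorem \ref{thm:L2} shows that the semi-discretisation has no such loss when the boundary data enter as in \eqref{eq:scheme}. The closure is displayed in \cite{DWW} only for homogeneous data, and we cannot identify what caused the loss in those computations. Their sonic runs with boundaries use the subsonic penalty at the inflow end. Our theorems use the closure (in) there instead.

\section{Conclusion}
The DSEM of \cite{DWW} is stable for smooth variable coefficients in all regimes. Its energy error is of order $h^P$ and its $L^2$ error is of order $h^{P+1}+\mu$, and both orders are sharp. The method thus misses the optimal $L^2$ rate for odd $P$ and on some nonuniform meshes for even $P$, and it is not stable uniformly in $P$. The enriched operator removes the first defect and the filtered operator removes the second. Both retain conservation and the diagonal mass matrix.

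We have not found one operator that does both: the constants for $\De$ depend on $P$, and $\Df$ is exact only up to degree about $P/2$. The analysis is semi-discrete, and it assumes tensor product meshes and coefficients independent of time. Curved multi-block meshes and quasilinear equations remain to be treated.

\end{document}
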